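\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\db}{\bar\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The Essential Norm of Toeplitz Operators on Arbitrary Plane Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compact Toeplitz operators with bounded symbol on the Bergman space of an arbitrary bounded plane domain. The Axler--Zheng criterion is false in this generality, even when the symbol is an indicator function. It becomes true when the Berezin transform is evaluated at pairs of discs that may cross the boundary. For the weighted spaces $A^2_\alpha$ with $\alpha>0$, the classical criterion holds on every bounded plane domain for the whole Toeplitz algebra.
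\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega\subset\C$ be a bounded domain and $E:=\C\setminus\Omega$. The Bergman space $A^2=A^2(\Omega)$ consists of the holomorphic functions in $L^2(\Omega)$. We write $P$ for the orthogonal projection onto $A^2$, $K_z$ for the reproducing kernel, and $k_z:=K_z/\|K_z\|$. The Toeplitz operator with symbol $f\in L^\infty(\Omega)$ and the Berezin transform of an operator $S$ are
$$
T_fg:=P(fg),\qquad B(S)(z):=\ip{Sk_z}{k_z}.
$$

Axler and Zheng \cite{AZ} proved that, on the unit disc $\D$, a finite sum of finite products of Toeplitz operators is compact exactly when its Berezin transform vanishes at the boundary. Engli\v s \cite{E} treated bounded symmetric domains, and Raimondo \cite{R} smoothly bounded plane domains. The criterion was extended to the closed Toeplitz algebra by Su\'arez \cite{S} on the ball, by Mitkovski, Su\'arez and Wick \cite{MSW} on its weighted spaces, and by Wang and Xia \cite{WX} on strongly pseudoconvex domains. Recent work covers single Toeplitz operators on $C^2$ strongly pseudoconvex domains \cite{MZ}, and positive symbols under bounded intrinsic geometry \cite{COT}. The criterion is known to fail for unbounded symbols \cite{Lo}, and for products on certain radially weighted spaces \cite{LW}.

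All of these positive results assume that the domain has uniform local geometry. We ask what happens when nothing is assumed. The first answer is that the classical criterion fails, already in one variable.

\begin{thm}\label{fail}
There are a domain $\Omega$, obtained by removing a sequence of disjoint closed discs from $\D$, and a set $Y\subset\Omega$ such that $T_{1_Y}$ is not compact, although $B(T_{1_Y})(z)\to0$ and $\|T_{1_Y}k_z\|\to0$ as $z\to\partial\Omega$.
\end{thm}

To state the correct criterion we need more test functions. If $D=D(x,t)$ is a disc contained in $\Omega$, then $P1_D$ is a multiple of $K_x$. But $P1_D$ makes sense for every disc. With $\operatorname{cap}$ denoting logarithmic capacity, set
$$
c(x,t):=\Big(\log\frac{4t}{\operatorname{cap}(E\cap\overline D(x,t))}\Big)^{-1},\qquad
c^*(x,t):=\sum_{j\ge0}2^{-j}c(x,2^jt),
$$
$$
\gamma(D):=t\,c^*(x,t)^{1/2},\qquad \xi_D:=\frac{P1_{D\cap\Omega}}{\gamma(D)}.
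$$
The vectors $\xi_D$ are uniformly bounded, and they tend to zero weakly as $t\to0$. Let
$$
\beta(f):=\sup_{D,D'}|\ip{T_f\xi_D}{\xi_{D'}}|,\qquad
\beta_e(f):=\varlimsup|\ip{T_f\xi_D}{\xi_{D'}}|,
$$
where the upper limit is taken as both radii tend to zero, the centers being arbitrary. Our main theorem is the following.

\begin{thm}\label{main}
There is a nondecreasing function $\varpi$, with $\varpi(\delta)\to\varpi(0)=0$ as $\delta\to0$, such that for every bounded plane domain and every $f$ with $\|f\|_\infty\le1$,
$$
\beta_e(f)\lesssim\|T_f\|_e\le\varpi(\beta_e(f)).
$$
In particular, for $f\in L^\infty(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(1)] $T_f$ is compact;
\item[(2)] $\|T_f\xi_D\|\to0$ as the radius of $D$ tends to zero;
\item[(3)] $\int_\Omega f\,\xi_D\,\overline{\xi_{D'}}\,dA\to0$ as the radii of $D$ and $D'$ tend to zero.
\end{itemize}
\end{thm}

The symbol may be complex, and neither $\varpi$ nor the implied constant depends on $\Omega$. For a large class of rough domains the usual kernels suffice. Recall that $\partial\Omega$ is \emph{porous} if, for some $p>0$, every disc of radius $t$ contains a disc of radius $pt$ that misses $\partial\Omega$. An example is $\D\setminus F$, where $F\subset(-1,1)$ is any compact set.

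\begin{cor}\label{porous}
If $\partial\Omega$ is porous, $f\in L^\infty(\Omega)$, and $\|T_fk_z\|\to0$ as $z\to\partial\Omega$, then $T_f$ is compact.
\end{cor}

The failure in Theorem \ref{fail} is special to the unweighted space. Let $\lambda|dz|$ be the hyperbolic metric of $\Omega$. Define $A^2_\alpha$, its Toeplitz operators and its Berezin transform using the measure $\lambda^{-\alpha}dA$, and let $\mathcal T_\alpha$ be the closed algebra generated by these operators. On $\D$ these are the spaces of \cite{MSW}.

\begin{thm}\label{weighted}
Let $\alpha>0$ and let $\Omega$ be any bounded plane domain. If $S\in\mathcal T_\alpha$ and $B(S)(z)\to0$ as $z\to\partial\Omega$, then $S$ is compact.
\end{thm}

Theorem \ref{weighted} follows the localization scheme of \cite{S,MSW}, in the form given in \cite{ST}. That scheme is not available when $\alpha=0$. A hole of very small capacity carries functions spread over arbitrarily many scales, and a bounded region may contain arbitrarily many such holes. Accordingly, Theorem \ref{main} concerns single Toeplitz operators, and we make no claim about products when $\alpha=0$. Its proof uses the absorption device of Koskela and Zhong \cite{KZ}, an auxiliary function familiar from the theory of perforated domains \cite{DG}, and the random grids of Nazarov, Treil and Volberg \cite{NTV}. The domain in Theorem \ref{fail} is a variant of those in \cite{CM}.

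Section \ref{prelim} collects estimates for capacities and averages. In Section \ref{approx} we cut Bergman functions into pieces that are close to Cauchy transforms of measures on $E$. In Section \ref{dyadic} we estimate the Toeplitz form on these pieces. Section \ref{char} contains the proofs of the results above.

We write $A\lesssim B$ when $A\le CB$ with $C$ absolute, and $A\approx B$ when also $B\lesssim A$. Other dependence is shown by subscripts. Functions on $\Omega$ are extended by zero, $\|g\|$ is the norm in $L^2(\C)$, and $\|g\|_Y:=\|g1_Y\|$. The mean of $V$ over a disc $D$ is $V_D$.

\section{Preliminaries}\label{prelim}

\subsection{Capacity}
We have $0\le c<1$ and $c^*(x,t)\gtrsim\min(1,t/\operatorname{diam}\Omega)$. Monotonicity of capacity gives
\begin{equation}\label{mono}
c(x,t)\le\big(1+\log(t'/t)\big)\,c(x',t')\quad\text{if }D(x,t)\subset D(x',t').
\end{equation}
Hence, for $|x-y|\lesssim t$,
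\begin{equation}\label{star}
c^*(y,s)\lesssim
\begin{cases}(1+\log(t/s))\,c^*(x,t),&s\le t,\\ (s/t)\,c^*(x,t),&s\ge t.\end{cases}
\end{equation}
We use two classical facts, valid for any closed set $E$; see \cite{M}. The first is
\begin{equation}\label{cond}
c(x,t)\approx\inf\big\{\|\nabla u\|^2:\ u\in C_c^\infty(D(x,2t)),\ u=1\text{ near }E\cap\overline D(x,t)\big\}.
\end{equation}
The second is the capacitary Poincar\'e inequality
\begin{equation}\label{poin}
c(x,t)\,t^{-2}\|v\|^2_{D(x,t)}\lesssim\|\nabla v\|^2_{D(x,2t)},\qquad v\in H^1_0(\C\setminus E).
\end{equation}

\subsection{Averages over Discs}
Let $\sigma_s:=1_{D(0,s)}/\pi s^2$. The Cauchy transform $\varphi_s$ of $\sigma_{s/2}-\sigma_s$ is supported in $\overline D(0,s)$ and satisfies $\db\varphi_s=\sigma_{s/2}-\sigma_s$ and $|\varphi_s|+s|\nabla\varphi_s|\lesssim1/s$.

\begin{lm}\label{avg}
Let $g\in A^2$, $D=D(x,t)$, and $\rho_g(x,t)^2:=\sum_{j\ge0}2^{-j}\|g\|^2_{D(x,2^jt)}$. Then
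$$
|g*(\sigma_{t/2}-\sigma_t)(x)|\lesssim t^{-1}c(x,t)^{1/2}\|g\|_D,\qquad|\ip g{\xi_D}|\lesssim\rho_g(x,t).
$$
\end{lm}
\begin{proof}
Let $\varphi=\varphi_t(\cdot-x)$ and let $u$ be as in \eqref{cond}. Since $(1-u)\varphi$ has compact support in $\Omega$, we have $\int g\,\db\varphi=\int g\,\db(u\varphi)$. Also $\|\nabla(u\varphi)\|\lesssim t^{-1}\|\nabla u\|$. This proves the first estimate. For the second, sum the first over the radii $2^jt$, $j\ge1$, and apply the Cauchy--Schwarz inequality.
\end{proof}

Thus $\|\xi_D\|\lesssim1$, and $\xi_D\to0$ weakly as $t\to0$, uniformly in $x$. For $v\in A^2$ put
$$
\|v\|_*:=\sup_D|\ip v{\xi_D}|,\qquad[v]:=(\|v\|\,\|v\|_*)^{1/2}.
$$
Then $\|v\|_*\lesssim[v]\lesssim\|v\|$. A \emph{potential} of $v$ is a function $V$ on $\C$ with $\nabla V\in L^2$ and $\partial V=v$. It exists by the Fourier transform, and it is harmonic in $\Omega$.

\begin{lm}\label{osc}
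If $V$ is a potential of $v\in A^2$, then $\|V-V_D\|_D\lesssim\gamma(D)[v]$ for every disc $D$.
\end{lm}
\begin{proof}
Let $D=D(x,t)$, $V_s=V*\sigma_s*\sigma_s$, and
$$
d_s:=V_{s/2}-V_s=v*(\sigma_{s/2}+\sigma_s)*\overline{\varphi_s}.
$$
With $s$ running over $2^{\mathbb Z}t$, we have $V=V_t+\sum_{s\le t}d_s$ and $\nabla V_t=\sum_{s>t}\nabla d_s$. By Lemma \ref{avg},
$$
|v*\sigma_s(y)|\lesssim s^{-1}c^*(y,s)^{1/2}\min(\|v\|_*,\rho_v(y,s)).
$$
For $s>t$, this and \eqref{star} give $t|\nabla d_s|\lesssim(t/s)^{1/2}c^*(x,t)^{1/2}\|v\|_*$ on $D$.

For $s\le t$, the mean of $\rho_v(\cdot,s)^2$ over $D(x,2t)$ is at most
$$
\sum_j2^{-j}\min(1,4^js^2/t^2)\|v\|^2\lesssim(s/t)\|v\|^2.
$$
Bounding the minimum by the geometric mean, we get
$$
\|d_s\|_D^2\lesssim(1+\log(t/s))(s/t)^{1/2}\gamma(D)^2[v]^2.
$$
Both series converge, and the lemma follows.
\end{proof}

\section{Approximation by Cauchy Transforms}\label{approx}

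In this section we reduce the estimate of $\|T_f\|$ to that of a form on a space of measures carried by $E$. Fix $n\ge1$, and call $D(a,t)$ \emph{balanced} if $c^*(a,t)\le n\,c(a,t)$. Similarities preserve $\|T_f\|$ and $\beta(f)$. We therefore attach objects to a balanced disc after moving it to $\D$.

Let $G\in H_0^1(\Omega)$ solve $-\Delta G+G=1$ in $\Omega$, so that $0\le G\le1$. Testing the equation with $\phi\min(G/\epsilon,1)$, where $\phi\ge0$, shows that
$$
\omega:=\Delta G+1-G
$$
is a positive measure on $\C$. It is carried by $E$ and annihilates $H_0^1(\Omega)$. Integrals of $H^1$ functions against $\omega$ are understood by duality.

Fix $\psi\in C_c^\infty(D(0,11))$ with $0\le\psi\le1$ and $\psi=1$ on $D(0,10)$. Set $\nu:=\psi^2\omega$ and $\fm:=\nu(\C)$. Let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$, and let $\Pi$ be the projection onto the functions of mean zero. Define
$$
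\Theta u(z):=\frac1\pi\int\frac{\Pi u(x)}{z-x}\,d\nu(x),\qquad
\fa(u,w):=\int_\Omega f\,\Theta u\,\overline{\Theta w}\,dA.
$$

\begin{thm}\label{local}
If $\|f\|_\infty\le1$, then $\|T_f\|\le Cn^{-1/2}+C_n\sup\|\fa\|$, where the supremum is over all balanced discs.
\end{thm}

We localize by means of a smoothed Wiener integral. Fix a real $\theta\in C_c^\infty(\D)$ with $\int\theta^2dA=1$ and $\theta>0$ on $\frac12\overline\D$. Put $\theta_{a,t}(z):=\theta((z-a)/t)$ and, for $z\in\Omega$,
$$
\tilde c(z,t):=t^{-2}\int\theta_{a,t}(z)^2c(a,t)\,dA(a),
$$
$$
W(z,t):=\int_0^t\tilde c(z,s)\frac{ds}s,\qquad \cH(z,t):=\int_0^{4t}\tilde c(z,s)\frac{ds}{s^2}.
$$
By \eqref{mono}, $c(z,t/2)\lesssim\tilde c(z,t)$ and $\tilde c+t|\nabla_z\tilde c|\lesssim c(z,2t)$. Therefore
\begin{equation}\label{gradW}
|\nabla_zW(z,t)|\lesssim\cH(z,t),\qquad W(z,t)\le t\,\cH(z,t).
\end{equation}
Since $\tilde c\le1$, replacing $t$ by $2^{j+1}t$ changes $W$ by at most $j+1$. Summing in $j$ gives
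\begin{equation}\label{tail}
\int_{t_1}^{t_2}c^*(z,t)\frac{dt}t\lesssim1+W(z,t_2)-W(z,t_1).
\end{equation}

\begin{lm}[Hardy Inequality]\label{hardy}
For $v\in H_0^1(\Omega)$ we have $\|v\,\cH(\cdot,t)\|_{D(a,t)}\lesssim\|\nabla v\|_{D(a,10t)}$.
\end{lm}
\begin{proof}
We may assume that $v\in C_c^\infty(\Omega)$. Let $F=E\cap\overline D(a,9t)$. Keep $v$ on $D(a,19t/2)$, make it equal to its mean value outside $D(a,10t)$, and cut it off logarithmically near infinity. On $D(a,t)$ the function $\cH(\cdot,t)$ depends only on $F$. So it suffices to prove
$$
J:=\|v\cH\|^2\lesssim\|\nabla v\|^2,\qquad v\in C_c^\infty(\C\setminus F),
$$
where $\cH=\cH(\cdot,\infty)$ and all quantities now refer to $F$. Note that $J<\infty$.

Fix $z$ and choose $t_0$ with $W(z,t_0)=1$, or $t_0=\infty$ if there is none. The range $s>t_0$ contributes at most $1/t_0$ to $\cH(z)$, and the range $s<t_0$ contributes at least $1/t_0$. Also $\int_t^\infty\tilde c\,ds/s^2\lesssim c^*(z,t)/t$. Hence, for $0<\kappa\le1$,
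$$
\cH(z)^2\lesssim\int_0^\infty\tilde c(z,t)\,c^*(z,t)\,e^{-2\kappa W(z,t)}\frac{dt}{t^3}.
$$
Insert the definition of $\tilde c$, and apply \eqref{poin} to $ve^{-\kappa W(\cdot,t)}$ on each disc of radius $t$. Using \eqref{star} and \eqref{gradW}, we get
$$
J\lesssim\int\big(|\nabla v|^2+\kappa^2|v|^2\cH^2\big)\int_0^\infty c^*(z,t)e^{-2\kappa W(z,t)}\frac{dt}t\,dA(z).
$$
By \eqref{tail} the inner integral is $O(1/\kappa)$. Thus $J\le C\kappa^{-1}\|\nabla v\|^2+C\kappa J$, and we take $\kappa$ small.
\end{proof}

The function $G+|\cdot-y|^2/4$ is nonnegative and subharmonic, with Laplacian $\omega+G\,dA$. Let $I(y,s)$ be its mean over the circle $|z-y|=s$. Then $I$ increases with $s$, and $s^2/4\le I\le1+s^2/4$. For $t\le1$ put
$$
\Sigma(y,t):=\sum_{k\ge0,\ 2^kt\le1}c^*(y,2^kt).
$$

\begin{lm}\label{G}
The following estimates hold.
\begin{itemize}
\item[(i)] $\int\log^+\frac s{|z-y|}\,d\omega(z)\le2\pi I(y,s)$ and $\int|\nabla G|^2\log^+\frac{100}{|z-y|}\,dA(z)\lesssim1$.
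\item[(ii)] $\omega(\overline D(y,s))\lesssim c(y,s)I(y,8s)$ and $\omega(D(0,2))\gtrsim c(0,1)$.
\item[(iii)] $I(y,t/2)^2\,\Sigma(y,t)\lesssim1$.
\item[(iv)] If $y\in\Omega$ and $W(y,1)\le2n$, then $G(y)\ge1/C_n$.
\end{itemize}
\end{lm}
\begin{proof}
(i) The first estimate is Jensen's formula. Testing the equation with $\phi G$ gives $\Delta G^2=2|\nabla G|^2-2G(1-G)$ on $\C$. Jensen's formula for $G^2+|\cdot-y|^2/8$ gives the second.

(ii) Let $\mu$ be the restriction of $\omega$ to $\overline D(y,s)$. On that disc $I(\cdot,4s)\lesssim I(y,8s)$, by subharmonicity. The definition of capacity and (i) give
$$
\frac{\mu(\C)^2}{c(y,s)}\le\iint\log\frac{4s}{|z-z'|}\,d\mu\,d\mu\lesssim\mu(\C)I(y,8s).
$$
Next, fix $0\le\phi\in C_c^\infty(D(0,2))$ equal to $1$ near $\overline\D$, and let $w=(\epsilon\phi-G)_+$. Then $w-\epsilon\phi\in H^1_0(\Omega)$. For a small absolute constant $\epsilon$,
$$
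\epsilon\int\phi\,d\omega=\int w\,d\omega=\|\nabla w\|^2+\int(\epsilon\Delta\phi+1-G)w\,dA\ge\|\nabla w\|^2.
$$
By \eqref{cond}, $\|\nabla w\|^2\gtrsim\epsilon^2c(0,1)$.

(iii) For $s=2^kt\le1$ we have $I(y,t/2)\lesssim G_{D(y,s)}+s^2$. So \eqref{poin} gives
$$
c(y,s)I(y,t/2)^2\lesssim\|\nabla G\|_{D(y,2s)}^2+s^4.
$$
Sum over $s$, and use (i) together with $\Sigma(y,t)\lesssim1+\sum_sc(y,s)$.

(iv) Write $I_k=I(y,2^{-k})$ and $\epsilon_k=c(y,2^{-k})+4^{-k}$. Then $\sum_{k\geq0}\epsilon_k\lesssim n$, and hence $\epsilon_k\lesssim n/\log k$ by \eqref{mono}. Jensen's formula and (ii) give
$$
I_{k+1}\ge I_k-C\epsilon_kI_{k-3}.
$$
Choose $k_1=k_1(n)$ so that $8^3C\epsilon_k\le\frac12$ for $k\ge k_1$. Let $k_0$ maximize $8^kI_k$ over $0\le k\le3k_1+12$. Since $4^{-k-1}\le I_k\le2$, we have $k_0\ge k_1+3$.

The inequalities $I_{k-i}\le8^iI_k$, $i=1,2,3$, hold for $k=k_0$. Whenever they hold for some $k\ge k_0$, we get $I_{k+1}\ge(1-8^3C\epsilon_k)I_k\ge I_k/2$, so they also hold for $k+1$. Therefore $G(y)=\lim I_k\ge4^{-k_0-1}e^{-C'n}$.
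\end{proof}

When $\D$ is balanced, (i) and (ii) imply
\begin{equation}\label{nu}
\sup_y\int\log^+\frac{100}{|x-y|}\,d\nu(x)\lesssim1,\qquad\frac{c^*(0,1)}n\lesssim\fm\lesssim1.
\end{equation}
The quantity $\|\Theta u\|^2$ is a constant times the logarithmic energy of $(\Pi u)\nu$. By Schur's test, $\|\Theta u\|\lesssim\|u\|_\nu$. Also $\Theta u$ is holomorphic in $\Omega$.

Fix a real $\chi\in C_c^\infty(1,2)$ with $\int\chi^2=1$, and define on $\Omega$
$$
\eta_{a,t}:=\theta_{a,t}\,\chi\big(W(\cdot,t)/n\big),\qquad Z_{a,t}:=\{z\in\Omega\cap D(a,t):n\le W(z,t)\le2n\}.
$$

\begin{lm}\label{rep}
Suppose that $\D$ is balanced, and let $\eta=\eta_{0,1}$, $Z=Z_{0,1}$. For each $g\in A^2$ there is $M\in L^2(\nu)$ with
$$
\|M\|_\nu\le C_n\|g\|_Z,\qquad\|\eta g-\Theta M\|\lesssim n^{-1/2}\|g\|_Z.
$$
\end{lm}
\begin{proof}
Assume that $\|g\|_Z=1$. By \eqref{gradW}, $|\nabla\eta|\lesssim n^{-1}\cH(\cdot,1)1_Z$. Integration by parts and Lemma \ref{hardy} give
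\begin{equation}\label{cheap}
|\ip{\partial v}{\eta g}|\lesssim n^{-1}\|\nabla v\|_{D(0,10)},\qquad v\in H_0^1(\Omega).
\end{equation}

For $\Phi\in C_c^\infty(\C)$, let $\hat\Phi$ be the element of $\Phi+H_0^1(\Omega)$ that is harmonic in $\Omega$. It is bounded, and it minimizes the Dirichlet integral in that class. Both $G\overline{\hat\Phi}$ and $|\hat\Phi|^2-|\Phi|^2$ belong to $H_0^1(\Omega)$. Hence
\begin{equation}\label{LP}
2\int G|\nabla\hat\Phi|^2dA=-\int\nabla G\cdot\nabla|\hat\Phi|^2dA\le\int|\hat\Phi|^2d\omega=\int|\Phi|^2d\omega.
\end{equation}

Given $V\in C_c^\infty(\C)$ with $\nu$-mean $V_\nu$, take $\Phi=\psi(V-V_\nu)$. By \eqref{nu}, the measure $\nu-\fm\sigma_1dA$ has energy $O(\fm)$, so $|V_\nu-V_\D|\lesssim\fm^{-1/2}\|\nabla V\|$. Comparing $\hat\psi$ with $\psi u$, where $u$ is as in \eqref{cond}, gives $\|\nabla\hat\psi\|^2\lesssim c(0,11)\lesssim n\fm$. Consequently
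$$
\|\nabla\hat\Phi\|\le\|\nabla(\psi(V-V_\D))\|+|V_\nu-V_\D|\,\|\nabla\hat\psi\|\lesssim n^{1/2}\|\nabla V\|.
$$
On $D(0,10)$ we have $\nabla V=\nabla(\Phi-\hat\Phi)+\nabla\hat\Phi$. Apply \eqref{cheap} to the first term. Apply \eqref{LP} and Lemma \ref{G}(iv) to the second. The result is
$$
|\ip{\partial V}{\eta g}|\le Cn^{-1/2}\|\partial V\|+C_n\|\Pi V\|_\nu.
$$
By the Hahn--Banach theorem, there are $g_0\in L^2(\C)$ with $\|g_0\|\lesssim n^{-1/2}$, and $M=\Pi M$ with $\|M\|_\nu\le C_n$, such that $\db(\eta g-g_0)=M\nu$. Then $\eta g-g_0-\Theta M$ is entire and square integrable, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $d\mu(a,t)=n^{-1}t^{-3}dA(a)\,dt$. For $z\in\Omega$, the function $W(z,\cdot)$ increases from $0$ to $\infty$. Hence
$$
\int\eta_{a,t}(z)^2c(a,t)\,d\mu=\int_0^\infty\chi\big(W(z,t)/n\big)^2\tilde c(z,t)\frac{dt}{nt}=1.
$$
By \eqref{star} and \eqref{tail}, $\int1_{Z_{a,t}}(z)\,c^*(a,t)\,d\mu\lesssim1$. So for unit vectors $g,h\in A^2$,
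$$
\ip{T_fg}h=\int\ip{f\eta_{a,t}g}{\eta_{a,t}h}\,c(a,t)\,d\mu,\qquad
\int\|g\|_{Z_{a,t}}\|h\|_{Z_{a,t}}\,c^*(a,t)\,d\mu\lesssim1.
$$
The discs that are not balanced have $c<c^*/n$, so they contribute $O(1/n)$. For a balanced disc, Lemma \ref{rep} gives
$$
|\ip{f\eta_{a,t}g}{\eta_{a,t}h}|\le(Cn^{-1/2}+C_n\|\fa\|)\|g\|_{Z_{a,t}}\|h\|_{Z_{a,t}}.
$$
Integrating this estimate completes the proof.
\end{proof}

\section{A Dyadic Model for the Toeplitz Form}\label{dyadic}

Throughout this section $\D$ is balanced, $\|f\|_\infty\le1$ and $\beta(f)\le\delta$. Our goal is the following estimate, which does not depend on the domain.

\begin{thm}\label{model}
For every $n\geq1$ and $\tau>0$ there is $\delta=\delta(n,\tau)>0$ such that $\|\fa\|\lesssim\tau^{1/2}$.
\end{thm}

We first transfer the hypothesis from discs to functions in $L^2(\nu)$. For real smooth $\phi$, let $b(\phi)$ be the best constant in
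$$
|\ip v{\Theta\phi}|\le b(\phi)[v],\qquad v\in A^2.
$$

\begin{lm}\label{bump}
Let $Q$ be a square of side $\ell\le1/8$ containing a point $y\in\operatorname{supp}\nu$, and let $0<\varrho<1$. If $\phi\in C_c^\infty(Q)$ satisfies $|\nabla^k\phi|\lesssim(\varrho\ell)^{-k}$ for $k\le2$, then
$$
b(\phi)\le C_n\,c^*(y,\ell)^{1/2}\big(\varrho^{-2}+\Sigma(y,\ell)\big).
$$
\end{lm}
\begin{proof}
Let $V$ be a potential of $v$, with $\nu$-mean $V_\nu$. Then $\ip v{\Theta\phi}=-\int\phi(V-V_\nu)\,d\nu$. If $D$ is a disc and $\zeta\in C_c^\infty(D)$, then $\int\nabla V\cdot\nabla(\zeta G)\,dA=0$, because $\zeta G\in H_0^1(\Omega)$. Integrating by parts, we obtain
$$
\int\zeta(V-V_D)\,d\omega=\int(V-V_D)\big((1-G)\zeta-2\nabla G\cdot\nabla\zeta-G\Delta\zeta\big)\,dA.
$$
Use this with $\zeta=\phi\psi^2$ on $D=D(y,2\ell)$, and with $\zeta=\psi^2$ on $D_0=D(0,20)$. Lemmas \ref{osc} and \ref{G}(i) give
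$$
\Big|\int\phi(V-V_D)\,d\nu\Big|\lesssim\varrho^{-2}c^*(y,\ell)^{1/2}[v],\qquad
\fm\,|V_\nu-V_{D_0}|\lesssim c^*(0,1)^{1/2}[v].
$$
Telescoping Lemma \ref{osc} gives $|V_D-V_{D_0}|\lesssim[v]\sum_{2^k\ell\le1}c^*(y,2^k\ell)^{1/2}$.

By Lemma \ref{G}(ii), $\nu(Q)\lesssim c^*(y,s)$ for $\ell\le s\le1$. Therefore
$$
\nu(Q)|V_D-V_{D_0}|\lesssim c^*(y,\ell)^{1/2}\,\Sigma(y,\ell)[v].
$$
By \eqref{nu} and $\nu(Q)\le\fm$, we also have $\nu(Q)|V_\nu-V_{D_0}|\le C_nc^*(y,\ell)^{1/2}[v]$. Adding the three contributions proves the lemma.
\end{proof}

Since $\|T_f^*\xi_D\|_*\le\delta$ for every $D$, we have $\|T_f\Theta\phi\|_*\lesssim\delta^{1/2}b(\phi)$. Also $\|T_f\Theta\phi\|\lesssim b(\phi)$. It follows that $|\fa(\phi,\phi')|\lesssim\delta^{1/4}b(\phi)b(\phi')$. For a Borel set $R$ define
$$
e(R):=\inf_\phi\big(\|1_R-\phi\|_\nu+\delta^{1/8}b(\phi)\big).
$$
Then $e(R)\le\nu(R)^{1/2}$, the function $e$ is subadditive on disjoint unions, and
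\begin{equation}\label{test}
|\fa(1_R,1_{R'})|\lesssim e(R)\nu(R')^{1/2}+\nu(R)^{1/2}e(R').
\end{equation}

Let $r\le1/100$. Take the grid of half-open squares of side $r$, translated uniformly at random, and call these the \emph{top squares}. Let $\mathcal Q$ be the family of their proper dyadic descendants. Squares of $\nu$-measure zero are ignored. Put $\mathcal E(y):=\sum_{y\in Q\in\mathcal Q}e(Q)^2$.

\begin{lm}\label{rare}
There is $\epsilon_0=\epsilon_0(n,r,\delta)$, tending to zero with $\delta$, such that
$$
\Ex\,\mathcal E(y)\le\epsilon_0\quad(y\in\operatorname{supp}\nu),\qquad\Ex\sum_{S\text{ top}}e(S)^2\le\epsilon_0\fm.
$$
\end{lm}
\begin{proof}
Fix a small $\varrho$ and a large $L$. Consider first the squares $Q\ni y$ whose side $\ell$ satisfies $\Sigma(y,\ell)\le L$. Choose $\phi$ as in Lemma \ref{bump}, equal to $1$ in $Q$ except within $\varrho\ell$ of $\partial Q$. A given point lies that close to the grid lines with probability $O(\varrho)$. So $\Ex\|1_Q-\phi\|^2_\nu\lesssim\varrho\,\nu(D(y,2\ell))$. By \eqref{nu} and Lemma \ref{bump}, these squares contribute at most
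$$
C\varrho+C_n\delta^{1/4}L(\varrho^{-2}+L)^2.
$$
For the other squares use $e(Q)^2\le\nu(Q)$. If $\ell_0$ is the largest of their sides, then $\Sigma(y,8\ell_0)\ge L-6$. By Lemma \ref{G}(i) and (iii), they contribute at most $CI(y,4\ell_0)\lesssim L^{-1/2}$.

There are $O(r^{-2})$ top squares, and $c^*(y,r)\le C_{n,r}\fm$ by \eqref{star} and \eqref{nu}. The first argument therefore bounds their sum by $(C\varrho+C_{n,r}\delta^{1/4}\varrho^{-4})\fm$. To finish, choose $\varrho$ and $L$, and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We may assume that $\tau$ is small. Fix unit vectors $M,N\in L^2(\nu)$ of mean zero, and put $\kappa=\tau^7$. We choose $r$ in terms of $\tau$, and then $\delta$. In this proof, norms and integrals refer to $\nu$ unless $dA$ is written.

\smallskip\noindent\emph{Step 1: the kernel.}
On functions of mean zero, $\fa(u,w)=\iint\Gamma(x,y)u(x)\overline{w(y)}$, where
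$$
\Gamma(x,y):=\int f\,q_x\,\overline{q_y}\,dA,\qquad q_x(z):=\frac1\pi\Big(\frac1{z-x}-\frac{1_{|z|>30}}z\Big).
$$
For a square $Q$ with side $\ell$ and center $z_Q$, let
$$
\Lambda(Q):=\frac1{\pi^2}\int_{\ell<|z-z_Q|<1}\frac{f(z)}{|z-z_Q|^2}\,dA(z).
$$
Splitting the integrals into annuli gives $|\Gamma(x,y)|\lesssim\log(100/|x-y|)$, and also
\begin{align*}
|\Gamma(x,y)-\Lambda(Q)|&\lesssim1+\log\frac{2\ell}{|x-y|}&&\text{if }x,y\in Q,\\
|\Gamma(x,y)-\Gamma(x',y')|&\lesssim\Big(\frac r{|x-y|}\Big)^{1/2}&&\text{if }|x-x'|,|y-y'|\le r\le\frac{|x-y|}{10}.
\end{align*}
For $Q\in\mathcal Q$ with parent $Q^+$, let $f_Q:=\Lambda(Q)-\Lambda(Q^+)$, so that $|f_Q|\lesssim1$. Write
$$
\Gamma(x,y)=\sum_{Q\in\mathcal Q}f_Q1_Q(x)1_Q(y)+\Gamma_1(x,y)+\Gamma_2(x,y).
$$
Here, for top squares $S\neq S'$, we set $\Gamma_1=\Lambda(S)$ on $S\times S$ and $\Gamma_1=\Gamma(z_S,z_{S'})$ on $S\times S'$.

If $|x-y|\ge10r$, then $|\Gamma_2|^2\lesssim r/|x-y|$. Otherwise $|\Gamma_2|\lesssim1+\log^+(\ell/|x-y|)$, where $\ell$ is the side of the smallest grid square containing $x$ and $y$, or $\ell=r$ if there is none. The event $\ell\ge2^k|x-y|$ has probability $O(2^{-k})$. Thus $\Ex|\Gamma_2|^2\lesssim\min(1,r/|x-y|)$. By \eqref{nu}, the Hilbert--Schmidt norm of $\Gamma_2$ satisfies
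$$
\Ex\|\Gamma_2\|^2_{HS}\lesssim1/\log(1/r).
$$

Merge all top squares of measure less than $r^3\fm$ with the heaviest top square. Call the resulting sets \emph{roots}, and denote their family by $\cS_0$. Every root has measure at least $r^3\fm$. The light squares that were merged have total measure $O(r\fm)$, and $|\Gamma_1|\lesssim\log(1/r)$. So we can make $\Gamma_1$ constant on products of roots, changing $\Gamma_2$ by $O(r^{1/2}\log(1/r))$ in Hilbert--Schmidt norm.

We now fix $r$ so small that every $Q\in\mathcal Q$ has $\nu(Q)\le\tau$, and that $\|\Gamma_2\|_{HS}\le\tau$ with probability at least $1/2$.

\smallskip\noindent\emph{Step 2: a filtration.}
For $Q\in\mathcal Q$ let $\vartheta(Q):=\sum_{Q\subset Q'\in\mathcal Q}\nu(Q')$, which is $O(1)$ by \eqref{nu}. Put $\vartheta_0=0$. For $k\ge1$ choose $\vartheta_k$ uniformly in $[k\tau,(k+1)\tau]$, independently of each other and of the grid. Let $\cS_k$ be the family of maximal squares in $\mathcal Q$ with $\vartheta(Q)\ge\vartheta_k$. It is empty for $k\ge J$, where $J\approx1/\tau$. Given the grid,
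\begin{equation}\label{prob}
\mathbb P(Q\in\cS_k)\le\nu(Q)/\tau,\qquad k\ge1.
\end{equation}
Let $\cF_k$ be the $\sigma$-algebra of Borel sets that split no member of $\cS_k$, and let $\mathsf E_k$ be the associated conditional expectation. The $\cF_k$ increase, and $\mathsf E_J$ is the identity.

The \emph{children} of $S\in\cS_k$ are the members of $\cS_{k+1}$ contained in $S$. A set $R$ is \emph{good} if $e(R)\le\kappa\,\nu(R)^{1/2}$, and \emph{bad} otherwise. We call $S\in\cS_k$ \emph{regular} if it is good and its bad children have total measure at most $\kappa\,\nu(S)$. Let $Y_k$ be the union of the irregular members of $\cS_k$ and the bad members of $\cS_{k+1}$.

Let $F=|M|^2+|N|^2$. For $k\ge1$, \eqref{prob} and Lemma \ref{rare} give
$$
\Ex\sum_{\text{bad }R\in\cS_k}\int_RF\le\frac1{\tau\kappa^2}\,\Ex\int F\mathcal E\le\frac{2\epsilon_0}{\tau\kappa^2}.
$$
Next consider the squares $S\in\cS_k$, $k\geq1$, whose bad children have measure greater than $\kappa\nu(S)$. By Markov's inequality and the independence of $\vartheta_k$ and $\vartheta_{k+1}$, the expected integral of $F$ over their union is at most
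$$
\Ex\sum_{S\in\mathcal Q}\frac{\nu(S)}\tau\,\frac{\int_SF}{\kappa\nu(S)}\sum_{\text{bad }R\subset S}\frac{\nu(R)^2}\tau
\le\frac1{\tau^2\kappa^3}\,\Ex\sum_{S\in\mathcal Q}\int_SF\int_S\mathcal E\lesssim\frac{\epsilon_0}{\tau^2\kappa^3}.
$$
The last step uses \eqref{nu} and the fact that at most $C\log(100/|x-y|)$ squares contain both $x$ and $y$.

Finally, the bad members of $\cS_1$ have expected total measure at most $\epsilon_0\fm/(\tau\kappa^2)$. Every root $S$ has $\nu(S)\ge r^3\fm$, and $e(S)$ is controlled by Lemma \ref{rare} and subadditivity.

So, for $\delta$ small enough, we can fix the grid and the numbers $\vartheta_k$ so that all roots are regular and
\begin{equation}\label{fixed}
\|\Gamma_2\|_{HS}\le\tau,\qquad\int_{Y_k}F\le\tau^2\ \ (k\geq0),\qquad|\fa(\mathsf E_0M,\mathsf E_0N)|\le\tau.
\end{equation}
The last inequality comes from \eqref{test}, as there are $O(r^{-2})$ roots.

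\smallskip\noindent\emph{Step 3: one generation.}
Fix $k$. Let $u,w$ be $\cF_{k+1}$-measurable, with $\int u=0$ and $\mathsf E_kw=0$. We claim that
\begin{equation}\label{gen}
|\fa(u,w)|\lesssim\big(\tau\|u\|+\|u1_{Y_k}\|\big)\|w\|.
\end{equation}

The kernel $\Gamma_1$ and the squares with $\vartheta(Q)<\vartheta_k$ contribute nothing, since $\mathsf E_kw=0$. The squares with $\vartheta_k\le\vartheta(Q)<\vartheta_{k+1}$ that contain a given point have measures adding up to at most $3\tau$. By the Cauchy--Schwarz inequality they contribute $O(\tau\|u\|\|w\|)$. Each remaining square lies in some $R\in\cS_{k+1}$, on which $u$ and $w$ are constant. Therefore
\begin{equation}\label{mult}
\Big|\fa(u,w)-\int\Psi u\bar w\Big|\lesssim\tau\|u\|\|w\|,
\end{equation}
where
$$
\Psi:=\sum_{R\in\cS_{k+1}}\Psi_R1_R,\qquad\Psi_R:=\frac1{\nu(R)}\sum_{Q\subset R}f_Q\,\nu(Q)^2=O(1).
$$

Let $S\in\cS_k$ be regular. Call a child $R$ \emph{light} if $q:=\nu(R)/\nu(S)<\tau$, and \emph{heavy} otherwise. For a good light child, apply \eqref{mult} with both functions equal to $w_R:=1_R-q1_S$. By \eqref{test}, $|\fa(w_R,w_R)|\lesssim\kappa\nu(R)$, while $\int\Psi w_R^2=\Psi_R\nu(R)+O(q\nu(R))$. Thus
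\begin{equation}\label{light}
|\Psi_R|\lesssim\tau\quad\text{for every good light child }R.
\end{equation}

There are at most $1/\tau$ heavy children, and all of them are good. Suppose that their union $X$ is nonempty. For a set $U$ disjoint from $X$ and an $\cF_{k+1}$-measurable function $h$, let
$$
h^U:=h1_X-\Big(\int_Xh\Big)\frac{1_U+\tau^21_X}{\nu(U)+\tau^2\nu(X)}.
$$
This function has mean zero. Suppose that $\|h1_X\|\le m$ and $|\int_Xh|\le m\min(\nu(X),\nu(U))^{1/2}$. Since the denominator is at least $2\tau(\nu(U)\nu(X))^{1/2}$, we have
\begin{equation}\label{corr}
\|h^U\|\lesssim m,\qquad\|(h^U-h)1_X\|\le\tau m,\qquad\|h^U\|_\infty\lesssim\tau^{-2}m\,\nu(S)^{-1/2}.
\end{equation}
We apply this to $w':=w^{S\setminus X}$, with $m=\|w1_S\|$. We also apply it to $u':=u^{\C\setminus X}$, with $m=m_S$, where $m_S:=\|u1_S\|$ if $\nu(S)\le\fm/2$, and $m_S:=\|u\|$ otherwise. Note that $\sum_Sm_S^2\le2\|u\|^2$.

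Up to constants, which $\fa$ annihilates, $u'$ and $w'$ are linear combinations of $1_S$ and the indicators of the heavy children. So \eqref{test} and \eqref{corr} give
$$
|\fa(u',w')|\lesssim\kappa\tau^{-6}m_S\|w1_S\|=\tau\,m_S\|w1_S\|.
$$
By \eqref{mult}, the same bound holds for $\int_S\Psi u'\overline{w'}$. It also holds for the part of this integral over $S\setminus X$. Indeed, \eqref{light} applies on the good light children, and on the bad children $w'$ has norm at most $C\tau^{-2}\kappa^{1/2}\|w1_S\|$. Using \eqref{corr} again, we conclude that
$$
\Big|\int_X\Psi u\bar w\Big|\lesssim\tau\,m_S\|w1_S\|.
$$
Sum this over the regular $S$. Use \eqref{light} on their good light children, and $|\Psi|\lesssim1$ on $Y_k$. This proves \eqref{gen}. The same bound holds for $\fa(w,u)$, by applying the argument to $\bar f$.

\smallskip\noindent\emph{Step 4: summation.}
Write $M_k=\mathsf E_kM$ and $N_k=\mathsf E_kN$. Then
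$$
\fa(M,N)=\fa(M_0,N_0)+\sum_{k<J}\big(\fa(M_{k+1},N_{k+1}-N_k)+\fa(M_{k+1}-M_k,N_k)\big).
$$
By \eqref{fixed} and the definition of regularity, $\|M_{k+1}1_{Y_k}\|\le\tau$ and $\|N_k1_{Y_k}\|\le\tau+\kappa^{1/2}$. Martingale differences are orthogonal, so the sum of their norms is at most $J^{1/2}$. Hence \eqref{gen} yields $|\fa(M,N)|\lesssim\tau J^{1/2}\lesssim\tau^{1/2}$.
\end{proof}

\section{Characterization of the Essential Norm}\label{char}

We now combine the last two sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varpi(\delta)$ be the infimum, over $\delta'>\delta$, of the supremum of $\|T_f\|$ over all bounded domains and all symbols with $\|f\|_\infty\le1$ and $\beta(f)\le\delta'$. Apply Theorems \ref{local} and \ref{model}, choosing first $n$, then $\tau$, and then $\delta$. This shows that $\varpi(\delta)\to\varpi(0)=0$ as $\delta\to0$.

The vectors $\xi_D$ are bounded and tend weakly to zero with the radius. This gives $\beta_e(f)\lesssim\|T_f\|_e$ and the implications $(1)\Rightarrow(2)\Rightarrow(3)$. It remains to bound $\|T_f\|_e$ from above.

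For each $s>0$, the vectors $\xi_D$ with radius at least $s$ form a relatively compact set. Indeed, the functions $1_{D\cap\Omega}$ form such a set, and $\gamma(D)$ is bounded below. Write $t(D,D')$ for the smaller of the two radii. It follows that $\beta_e(f)$ is also the upper limit of $|\ip{T_f\xi_D}{\xi_{D'}}|$ as $t(D,D')\to0$.

Exhaust $\Omega$ by compact sets $\Omega_m$, and let $f_m=f1_{\Omega\setminus\Omega_m}$. Then $T_f-T_{f_m}$ is compact, so $\beta_e(f_m)=\beta_e(f)$. Also $T_{f_m}\to0$ strongly. Given $\epsilon>0$, we can therefore choose inductively indices $m_i$ and numbers $\infty=s_0>s_1>s_2>\cdots$ such that
$$
|\ip{T_{f_{m_i}}\xi_D}{\xi_{D'}}|\le\beta_e(f)+\epsilon\quad\text{unless }s_i\le t(D,D')<s_{i-1}.
$$
The average $h$ of $f_{m_1},\dots,f_{m_J}$ then satisfies $\beta(h)\le\beta_e(f)+\epsilon+C/J$, and $T_f-T_h$ is compact. Letting $J\to\infty$ and $\epsilon\to0$, we obtain $\|T_f\|_e\le\varpi(\beta_e(f))$.
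\end{proof}

\subsection{Porous Boundaries}

\begin{proof}[Proof of Corollary \ref{porous}]
Constants may depend here on the porosity and on $\|f\|_\infty$. Let $D=D(x,t)$, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $Y_\epsilon=\{z\in D:d(z)<\epsilon t\}$. Iterating the porosity condition gives $|Y_\epsilon|\lesssim\epsilon^{2\kappa}t^2$ for some $\kappa>0$.

For a unit vector $g\in A^2$, write $g=g*\sigma_t+\sum_{s=2^{-j}t\le t}g_s$, where $g_s=g*(\sigma_{s/2}-\sigma_s)$. The function $g_s$ vanishes where $d>s$. By Lemma \ref{avg} and \eqref{star},
$$
\|g_s\|_D^2\lesssim(1+\log(t/s))\,c^*(x,t),\qquad|g*\sigma_t|\lesssim\gamma(D)/t^2\ \text{ on }D.
$$
Hence
$$
\int_{Y_\epsilon}|g|\,dA\lesssim\gamma(D)\sum_{j\ge0}\min(\epsilon,2^{-j})^\kappa(1+j)^{1/2}.
$$
Thus $\|P1_{Y_\epsilon\cap\Omega}\|\le o(1)\gamma(D)$ as $\epsilon\to0$, uniformly in $D$.

For $z\in(D\cap\Omega)\setminus Y_\epsilon$, the mean value property and Lemma \ref{avg} give $\|K_z\|\le C_\epsilon\gamma(D)/t^2$. Integrating $K_z$ over this set, we find that
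$$
\|T_f\xi_D\|\le o(1)+C_\epsilon\sup_{z\in D\cap\Omega}\|T_fk_z\|.
$$
This handles the small discs near $\partial\Omega$. For discs shrinking within a compact subset of $\Omega$, we have $\|\xi_D\|=O(t^{1/2})$. So condition (2) of Theorem \ref{main} holds.
\end{proof}

\subsection{Failure of the Classical Criterion}

We choose holes that barely change the Bergman projection on a fixed set, but that make the kernel large everywhere. For small $h$ put $L=h^{-2}(\log\frac1h)^{1/2}$. Let $a_j$ be the points of $h\mathbb Z^2$ with $|a_j|\le1-3h$, and set
$$
F_h:=\bigcup_j\overline D(a_j,h^2e^{-L}),\qquad Y_h:=\tfrac12\overline\D\setminus\bigcup_jD(a_j,h/4).
$$
The area of $Y_h$ is at least $1/2$.

\begin{lm}\label{dust}
If $(1-h)\overline\D\setminus F_h\subset\Omega\subset\D\setminus F_h$, then $\|k_z\|_{Y_h}\lesssim(\log\frac1h)^{-1/4}$ for all $z\in\Omega$.
\end{lm}
\begin{proof}
The Gram matrix of the functions $(\zeta-a_j)^{-1}$ in $A^2(\Omega)$ has diagonal entries $O(L)$. Its other entries are $O(\log(4/|a_i-a_j|))$, and their row sums are $O(h^{-2})$. So the matrix has norm $O(L)$, and for every $z\in\Omega$,
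\begin{equation}\label{big}
\|K_z\|^2\gtrsim\frac1L\sum_j\frac1{|z-a_j|^2}\gtrsim\frac{\log(1/h)}{Lh^2}=\Big(\log\frac1h\Big)^{1/2}.
\end{equation}

Let $u_0$ rise linearly from $0$ to $1$ on $1-2h\le|\zeta|\le1-h$. Let $u_j$ be a logarithmic cutoff, equal to $1$ on $D(a_j,2h^2e^{-L})$ and supported in $\overline D(a_j,h^2)$, so that $\|\nabla u_j\|^2\lesssim1/L$. Put $u=u_0+\sum_ju_j$. Then $1-u$ has compact support in $\Omega$. The function
$$
C_w(\zeta):=\frac{1-|\zeta|^2}{\pi(w-\zeta)(1-w\bar\zeta)}
$$
satisfies $\db C_w=\pi^{-1}(1-w\bar\zeta)^{-2}-\delta_w$. Let $P_\D$ be the Bergman projection of $\D$. For $g\in A^2(\Omega)$ and $w\in Y_h$ we obtain
$$
|P_\D g(w)-g(w)|=\Big|\int_\D g\,\db(uC_w)\,dA\Big|\lesssim h^{1/2}\|g\|+\sum_j\frac{b_j}{|w-a_j|},
$$
where $b_j=\int|g||\nabla u_j|\,dA$ and $\sum b_j^2\lesssim\|g\|^2/L$.

On $Y_h$ the last sum is dominated by a multiple of the convolution of $|w|^{-1}1_{2\D}$ with $h^{-2}\sum b_j1_{D(a_j,h/4)}$. Young's inequality gives
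$$
\|P_\D g-g\|_{Y_h}\lesssim\big(h^{1/2}+h^{-1}L^{-1/2}\big)\|g\|.
$$
Take $g=K_z$. Then $P_\D g$ is the kernel of $\D$ at $z$, which is bounded on $\frac12\overline\D$ uniformly in $z$. Dividing by $\|K_z\|$ and using \eqref{big} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Choose $h_k$ so that the bound in Lemma \ref{dust} is at most $2^{-k}$. Choose automorphisms $\Phi_k$ of $\D$ such that the discs $\Phi_k((1-h_k)\overline\D)$ are disjoint and shrink to the point $1$. Set
$$
\Omega=\D\setminus\bigcup_k\Phi_k(F_{h_k}),\qquad Y^k=\Phi_k(Y_{h_k}),\qquad Y=\bigcup_kY^k.
$$
By Lemma \ref{dust} and conformal invariance, $\|k_z\|_{Y^k}\le2^{-k}$ for all $z$ and $k$.

Every $\zeta\in\partial\Omega$ has a holomorphic peak function $p$ on $\overline\Omega$. On the unit circle take $p=(1+\bar\zeta z)/2$, and on the boundary of a hole with center $a$ take $p=\frac12(1+\frac{\zeta-a}{z-a})$. For $g\in A^2$,
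$$
\varlimsup_{z\to\zeta}|\ip g{k_z}|=\varlimsup_{z\to\zeta}|\ip{p^mg}{k_z}|\le\|p^mg\|,
$$
and the right side tends to zero as $m\to\infty$. So $k_z\to0$ weakly, and hence uniformly on each compact set $Y^k$, as $z\to\partial\Omega$. By dominated convergence,
$$
\|T_{1_Y}k_z\|^2\le B(T_{1_Y})(z)=\sum_k\|k_z\|^2_{Y^k}\longrightarrow0.
$$
On the other hand, the functions $g_k=(\Phi_k^{-1})'$ tend weakly to zero in $A^2$, while $\ip{T_{1_Y}g_k}{g_k}\ge|Y_{h_k}|\ge1/2$. Thus $T_{1_Y}$ is not compact.
\end{proof}

\subsection{The Weighted Case}

\begin{proof}[Proof of Theorem \ref{weighted}]
Norms now refer to $\lambda^{-\alpha}dA$, and distances to the hyperbolic metric of curvature $-1$. We identify $S$ with $SP$.

Since $\Delta\log\lambda=\lambda^2$, H\"ormander's theorem \cite{H} solves $\db u=v$ with $\|u\|\le2\alpha^{-1/2}\|v/\lambda\|$. Therefore $\|[P,\chi]\|\lesssim\alpha^{-1/2}\epsilon$ for every bounded real $\epsilon$-Lipschitz function $\chi$. Approximating $S$ by sums of products, we see that $\|[S,\chi]\|\to0$ as $\epsilon\to0$, uniformly over such $\chi$ with $|\chi|\le2$.

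J\o rgensen and Lang \cite{JL}, building on \cite{FP}, proved the following. If a geodesic space admits a continuous injection into the plane, then for every $s>0$ it has a cover by sets of diameter $O(s)$ such that each ball of radius $s$ meets at most three of them.

Such a cover of $\Omega$ yields a locally finite family of $O(1/s)$-Lipschitz functions $\chi_j\ge0$ with $\sum\chi_j^2=1$, at most three of them nonzero at each point. Each $\chi_j$ is supported in a ball $B_j$ of radius $R=O(s)$, and the centers $z_j$ tend to $\partial\Omega$. For $\chi=\sum\pm\chi_j$ with independent random signs,
$$
\sum_j\chi_jS\chi_j-S=\Ex\,\chi[S,\chi],
$$
and this has small norm when $s$ is large. Each $\chi_jS\chi_j$ is compact, and
$$
\Big\|\sum_{j\ge m}\chi_jS\chi_j\Big\|\le\sup_{j\ge m}\|1_{B_j}S1_{B_j}\|.
$$
So it suffices to prove that $\|1_{B_j}S1_{B_j}\|\to0$ for fixed $R$.

Let $\pi_j:\D\to\Omega$ be a covering map with $\pi_j(0)=z_j$. Let $N_j$ be the number of preimages of $z_j$ at distance at most $1$ from $0$. Each point of $B_j$ has at least $N_j$ preimages within distance $R+1$ of $0$. Conversely, each point of $\Omega$ has at most $C_{R'}N_j$ preimages within distance $R'$ of $0$. To see this, cover the ball of radius $2R'$ by balls of radius $1/2$, each of which contains at most $N_j$ preimages of $z_j$.

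The upper bound and the mean value inequality show that $\|K_{\pi_j(z)}\|^2|\pi_j'(z)|^{2+\alpha}/N_j$ is bounded on compact subsets of $\D$, uniformly in $j$. Hence the functions
$$
F_j(z,w):=N_j^{-1}\ip{SK_{\pi_j(w)}}{K_{\pi_j(z)}}\,\pi_j'(z)^{1+\alpha/2}\,\overline{\pi_j'(w)^{1+\alpha/2}}
$$
form a normal family, holomorphic in $z$ and $\bar w$. The hypothesis on $B(S)$ gives $F_j(z,z)\to0$. By the identity theorem, $F_j\to0$ locally uniformly.

Finally, by the lower bound on the number of preimages, the Hilbert--Schmidt norm of $1_{B_j}S1_{B_j}$ is at most $C_{R,\alpha}\sup|F_j(z,w)|$, where $z$ and $w$ range over the ball of radius $R+1$ about $0$. This tends to zero.
\end{proof}

\end{document}
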